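\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\pol}{Pol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\feas}{Feas}
\DeclareMathOperator{\VCSP}{VCSP}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Q}{\mathbb{Q}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{The power of Sherali-Adams relaxations\\ for approximating general-valued CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thapper and \v{Z}ivn\'y proved that a finite valued constraint language solved to optimality by some constant level of the Sherali-Adams hierarchy is already solved by the level $(2,3)$. We extend this collapse from ratio $1$ to every approximation ratio. For every non-negative general-valued language that contains the constant unary relations, all constant levels from $(2,3)$ upwards have the same integrality gap. A statement of this kind was known for problems without hard constraints. We also show that the collapse fails if the assumption on constants is dropped.

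The remaining levels, $(1,\ell)$ and $(2,2)$, always have the gap of the basic linear programming relaxation. This settles the power of the second level, which Thapper and \v{Z}ivn\'y left open. Finally, we remove the finiteness assumption from their algebraic characterisation of exact solvability.
\end{abstract}

\section{Introduction}

The hierarchy of Sherali and Adams~\cite{SA} is a standard way of tightening a linear programming (LP) relaxation. Its higher levels keep track of probability distributions on larger sets of variables, and each constant level can be solved in polynomial time. It is natural to ask what is gained by moving from one level to the next.

We study this question for \emph{valued constraint satisfaction problems} (VCSPs). The task is to minimise a sum of cost functions taken from a fixed \emph{language} $\Gamma$ on a finite domain. Costs may be infinite, so the framework covers hard constraints, soft constraints, and problems such as Vertex Cover that have both.

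For exact solvability, Thapper and \v{Z}ivn\'y~\cite{TZ} gave the following answer. A finite language is solved by some constant level if, and only if, it is solved by the level $(2,3)$, and this happens precisely when its support clone satisfies the \emph{bounded width condition} (BWC). Their theorem does not compare the levels on the languages for which none of them is exact. On such a language, higher levels could conceivably give better and better approximations.

\subsection*{Contributions}

Our main result, Theorem~\ref{thm:main}, rules this out for all languages with constants: every level from $(2,3)$ upwards has the same integrality gap. The case of gap $1$ is the collapse proved in~\cite{TZ}. For exact solvability, constants can be assumed without loss of generality~\cite{TZ}. For approximation they cannot, since without them no fixed level is optimal for all languages (Proposition~\ref{prop:counter}). The collapse also holds for all conservative languages, and whenever the hard constraints have, for instance, a majority or a semilattice polymorphism.

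Theorem~\ref{thm:main} further shows that the level $(2,2)$ is never better than the basic LP. Whether this level is as weak as the basic LP, or as strong as the level $(2,3)$, was left open in~\cite[Section~3.5]{TZ}. Theorem~\ref{thm:exact} then characterises exact solvability for every level and every language, finite or infinite.

To prove the collapse, we turn a gap instance for the level $(2,3)$ into one for an arbitrary level. Hard constraints cause two difficulties. First, they can force different variables to share parts of their values, and these parts can overlap. The new instance has to respect this sharing, be locally tree-like, and keep the optimum large. We construct it in Section~\ref{sec:complex}. Second, the local distributions of the new LP solution may not violate a hard constraint even with small probability. We build almost consistent distributions in Section~\ref{sec:local}, and make them consistent without changing their supports in Section~\ref{sec:repair}.

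\subsection*{Related work}

Languages that violate the BWC are not solved exactly even by a sublinear number of Lasserre levels~\cite{TZsdp}. For Max-CSPs, Ghosh and Tulsiani~\cite{GT}, building on~\cite{CMM}, showed that gaps for the basic LP persist for a growing number of Sherali-Adams levels. Their solutions give up on each constraint with a small probability, which hard constraints do not permit. LP-based approximation with hard constraints has been studied, for example, in~\cite{KMTV,KZ}. Dalmau~\cite{Dalmau} used instances of large girth to show that relational width $2$ equals relational width $1$ for decision CSPs. Our treatment of the level $(2,2)$ is the valued analogue.

Several ideas in our proofs come from elsewhere. Propagating distributions along trees and then repairing small inconsistencies is the approach of~\cite{VK,KTW}. Theorem~\ref{thm:complex} is a relative of the girth Ramsey theorem of Reiher and R\"odl~\cite{RR} and of its recent density strengthening~\cite{Density}. From~\cite{Density} we take the idea of using conformal covers and Otto's acyclic groups~\cite{Otto} for such statements, although we use none of its results. Closures under short chordless paths also go back to~\cite{Otto}. Lemma~\ref{lem:linear} is close in spirit to the use of cyclic polymorphisms for ideal membership in~\cite{IMP}. In Section~\ref{sec:infinite} we adapt the symmetrisation and compactness arguments of~\cite{KTZ,KO} and a pigeonhole argument from~\cite{KKVW}.

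\section{Preliminaries}

\subsection{Valued CSPs}

Fix a finite domain $D$. A \emph{weighted relation} is a map $\phi\colon D^n\to\Q\cup\{\infty\}$, and $\feas(\phi)$ is the set of tuples on which it is finite. We identify ordinary relations with $\{0,\infty\}$-valued maps. The \emph{constants} are the unary relations $\{d\}$ for $d\in D$. A \emph{language} $\Gamma$ is any set of weighted relations. It is \emph{non-negative} if none of them takes a negative value.

An instance $I$ of $\VCSP(\Gamma)$ is a sum $\sum_{i=1}^q\phi_i(\mathbf{x}_i)$, where $\phi_i\in\Gamma$ and $\mathbf{x}_i$ is a tuple of variables. We write $X_i$ for the set of variables in $\mathbf{x}_i$, and $V$ for the union of the $X_i$. The minimum of the sum over all assignments $V\to D$ is $\Opt(I)$.

\subsection{Fractional Polymorphisms}

A \emph{polymorphism} of $\Gamma$ is an operation on $D$ that, applied coordinatewise, preserves $\feas(\phi)$ for all $\phi\in\Gamma$. The polymorphisms form a clone $\pol(\Gamma)$. An $m$-ary \emph{fractional polymorphism} is a probability distribution $\omega$, with real weights, on the $m$-ary polymorphisms such that
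\[
\mathbb{E}_{f\sim\omega}\,\phi(f(\mathbf{t}_1,\dots,\mathbf{t}_m))\le\tfrac1m\bigl(\phi(\mathbf{t}_1)+\dots+\phi(\mathbf{t}_m)\bigr)
\]
for all $\phi\in\Gamma$ and $\mathbf{t}_1,\dots,\mathbf{t}_m\in\feas(\phi)$. The operations with positive probability in some fractional polymorphism form a clone $\supp(\Gamma)$~\cite{TZ}. For a language of ordinary relations, $\supp(\Gamma)=\pol(\Gamma)$.

We call $f$ a \emph{weak near-unanimity} (WNU) operation if
\[
f(y,x,\dots,x)=f(x,y,x,\dots,x)=\dots=f(x,\dots,x,y)
\]
for all $x,y$. We do not require $f$ to be \emph{idempotent}, that is, to satisfy $f(x,\dots,x)=x$. A clone satisfies the \emph{BWC} if it has WNU operations of all arities $m\ge3$, and the \emph{idempotent BWC} if these can be chosen idempotent. It satisfies \emph{SYM} if it has symmetric operations of all arities.

\subsection{Algebras}

We regard $D$ as an algebra with the operations $\pol(\Gamma)$. By an \emph{algebra} we always mean a quotient of a subalgebra of a finite power of $D$. A \emph{polynomial} is obtained from an operation by fixing some of its arguments, called the parameters. We use three known facts. In the last two, $\pol(\Gamma)$ is assumed to satisfy the idempotent BWC.

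\begin{itemize}
\item[(A1)] Every subalgebra of $D^n$ is definable from the relations $\feas(\phi)$, $\phi\in\Gamma$, and equality, using conjunction and existential quantification~\cite{Geiger}.
\item[(A2)] For every prime $p>|D|$, there is an idempotent $c\in\pol(\Gamma)$ that satisfies $c(x_1,\dots,x_p)=c(x_2,\dots,x_p,x_1)$~\cite{BK}.
\item[(A3)] Let $\beta$ be a minimal non-trivial congruence of an algebra $\Omega$. There are a unary polynomial $e$, a binary polynomial $h$, and distinct elements $0,1$ fixed by $e$, such that $\{0,1\}$ is the unique pair of distinct $\beta$-related elements of $e(\Omega)$, and $h$ acts as the minimum on $\{0,1\}$. Indeed, $\Omega$ omits the types $\mathbf1$ and $\mathbf2$~\cite[Theorem~1.2]{MM}, and this is the structure of minimal sets of the other types~\cite[Chapter~4]{HM}.
\end{itemize}

\section{The Power of Sherali-Adams Relaxations}

\subsection{Valued Relational Width and Integrality Gaps}

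Let $1\le k\le\ell$. A solution to the \emph{SA$(k,\ell)$-relaxation} of $I$ consists of a distribution $\lambda_i$ on the assignments $X_i\to D$ that are feasible for the $i$th constraint, for each $i$, and a distribution $\lambda_X$ on $D^X$ for each non-empty $X\subseteq V$ with $|X|\le\ell$. The marginal of any of these distributions on a set $Y$ of at most $k$ of its variables must be $\lambda_Y$. The value of the solution is $\sum_i\mathbb{E}_{\lambda_i}\phi_i(\mathbf{x}_i)$. We write $\LP_{k,\ell}(I)$ for the least value, which is $\infty$ if there is no solution.

A language has \emph{valued relational width} $(k,\ell)$ if $\LP_{k,\ell}(I)=\Opt(I)$ for all its instances. It has \emph{bounded} valued relational width if this holds for some $(k,\ell)$.

\begin{theorem}[\cite{TZ,KTZ}]\label{thm:known}
Let $\Gamma$ be a finite language. Then $\Gamma$ has bounded valued relational width if, and only if, it has valued relational width $(2,3)$ if, and only if, $\supp(\Gamma)$ satisfies the BWC. It has valued relational width $(1,1)$ if, and only if, $\supp(\Gamma)$ satisfies SYM.
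\end{theorem}

For non-negative $\Gamma$, the \emph{integrality gap} $\Gap_{k,\ell}(\Gamma)$ is the least real $\alpha\ge1$ such that $\Opt(I)\le\alpha\LP_{k,\ell}(I)$ for all instances $I$, or $\infty$ if there is no such $\alpha$. It is non-increasing in $k$ and $\ell$. We call the level $(k,\ell)$ \emph{high} if $k\ge2$ and $\ell\ge3$, and \emph{low} otherwise.

\subsection{The Collapse of the Hierarchy}

\begin{theorem}[Main]\label{thm:main}
Let $\Gamma$ be a non-negative language, finite or infinite.
\begin{enumerate}[(i)]
\item If $\Gamma$ contains all constants, or if $\pol(\Gamma)$ satisfies the idempotent BWC, then $\Gap_{k,\ell}(\Gamma)=\Gap_{2,3}(\Gamma)$ for every high level $(k,\ell)$.
\item For every low level $(k,\ell)$, we have $\Gap_{k,\ell}(\Gamma)=\Gap_{1,1}(\Gamma)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows from the next result, which is proved in Sections~\ref{sec:complex}--\ref{sec:gap}.

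\begin{theorem}\label{thm:transfer}
Let $\Gamma$ be non-negative and let $I$ be an instance of $\VCSP(\Gamma)$. Let $c,s,\varepsilon$ be positive reals with $s<\Opt(I)$.
\begin{enumerate}[(i)]
\item Suppose that $\pol(\Gamma)$ satisfies the idempotent BWC and $\LP_{2,3}(I)<c$. For every $\ell$ there are an instance $J$ of $\VCSP(\Gamma)$ and $M>0$ such that
\[
\LP_{\ell,\ell}(J)\le(1+\varepsilon)Mc\qquad\text{and}\qquad\Opt(J)\ge Ms.
\]
\item For $\ell=2$, the same conclusion holds assuming only that $\LP_{1,1}(I)<c$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\pol(\Gamma)$ satisfies the idempotent BWC. If $\alpha=\Gap_{\ell,\ell}(\Gamma)$ is finite, then Theorem~\ref{thm:transfer}(i) gives $s\le\alpha(1+\varepsilon)c$ for all admissible $c,s,\varepsilon$, and so $\Opt(I)\le\alpha\LP_{2,3}(I)$. Hence every high level satisfies $\Gap_{2,3}\le\Gap_{\ell,\ell}\le\Gap_{k,\ell}\le\Gap_{2,3}$.

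If $\Gamma$ contains the constants, then all its polymorphisms are idempotent. So in the remaining case of (i) there is an $m\ge3$ for which $\Gamma$ has no $m$-ary WNU polymorphism. As there are finitely many $m$-ary operations, the same is true of some finite $\Gamma_0\subseteq\Gamma$. Apply Theorem~\ref{thm:known} to $\{\feas(\phi)\mid\phi\in\Gamma_0\}$. At every level, it gives an unsatisfiable instance whose relaxation has a solution. Thus all gaps are infinite.

For (ii), Theorem~\ref{thm:transfer}(ii) gives $\Gap_{2,2}=\Gap_{1,1}$ as above. Taking product distributions for the $\lambda_X$ shows that $\LP_{1,\ell}=\LP_{1,1}$, as observed in~\cite{TZ}.
\end{proof}

\subsection{Consequences}

A language is \emph{conservative} if it contains all $\{0,1\}$-valued unary weighted relations. Minimum-cost homomorphism problems are an example.

\begin{corollary}
For a non-negative conservative language, all high levels have the same integrality gap.
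\end{corollary}

\begin{proof}
It suffices to show that adding the constants changes no gap. Take an instance with constants and with optimum larger than $s$. Replace each constraint $x=d$ by more than $s$ copies of the $\{0,1\}$-valued cost that vanishes only at $d$. Every LP solution keeps its value, and the optimum remains larger than $s$.
\end{proof}

For exact solvability, no assumption on the language is needed. The following theorem is proved in Section~\ref{sec:infinite}.

\begin{theorem}\label{thm:exact}
Let $\Gamma$ be any language, finite or infinite. For a high level $(k,\ell)$, the following are equivalent:
\begin{enumerate}[(i)]
\item Every finite subset of $\Gamma$ has bounded valued relational width.
\item $\Gamma$ has valued relational width $(k,\ell)$.
\item $\supp(\Gamma)$ satisfies the BWC.
\item For every $m\ge3$, some $m$-ary fractional polymorphism of $\Gamma$ is supported on WNU operations only.
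\end{enumerate}
For a low level $(k,\ell)$, the language has valued relational width $(k,\ell)$ if, and only if, $\supp(\Gamma)$ satisfies SYM.
\end{theorem}

\subsection{Languages without Constants}

The hypothesis of Theorem~\ref{thm:main}(i) cannot be dropped, even if $(2,3)$ is replaced by another fixed level. The example uses the LP algorithm for $1$-in-$d$ versus not-all-equal satisfiability~\cite{BG}.

\begin{proposition}\label{prop:counter}
For all integers $d\ge3$ and $t\ge2$, there is a finite non-negative language $\Gamma$ on five elements with $\Gap_{d,d}(\Gamma)\ge t^2$ and $\Gap_{d,d+1}(\Gamma)\le t$.
\end{proposition}

\begin{proof}
Let $D=\{0,1,0',1',*\}$ and $\Gamma=\{R,u\}$. The $d$-ary relation $R$ consists of the tuples over $\{0,1\}$ with exactly one $1$, the non-constant tuples over $\{0',1'\}$, and $(*,\dots,*)$. The unary cost $u$ is $1$ on $\{0,1\}$, $t$ on $\{0',1'\}$, and $t^2$ on $*$.

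Take $2d-1$ variables. Impose $R$ on every $d$ of them and $u$ on each. The only satisfying assignment is constantly $*$. For $|X|\le d$, let $\lambda_X$ make each $x\in X$ the only $1$ among $0$s with probability $1/d$, and assign $0$ to all of $X$ with the remaining probability. This is an SA$(d,d)$ solution of value $2d-1$, so $\Gap_{d,d}(\Gamma)\ge t^2$.

Now take an SA$(d,d+1)$ solution to any instance. We may assume that the instance is connected. Let $n$ be its number of unary constraints. The probability of $\{0,1\}$ is the same for all variables. If it is zero, then the value is at least $tn$, while the optimum is at most $t^2n$.

Otherwise, for each variable $w$ choose $b\in\{0,1\}$ of positive probability, and put $y_x=\Pr[x=1\mid w=b]$. Consider the distributions on the sets $X_i\cup\{w\}$. By connectivity, all variables lie in $\{0,1\}$ given $w=b$. Hence the $y_x$ sum to $1$ along the scope of each $R$-constraint. Since $y_w\ne1/d$, the affine space defined by these equations lies in none of the hyperplanes $y_w=1/d$, and so it has a point $y$ outside all of them. Assign $1'$ to $x$ if $y_x>1/d$, and $0'$ otherwise. This assignment is satisfying and costs $tn$, while the LP value is at least $n$.
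\end{proof}

\section{Tree-like Complexes}\label{sec:complex}

This section is combinatorial. In the application, the atoms defined below will be the parts of values that variables can share.

In a poset, $\dn a$ and $\up a$ denote the sets of elements below and above $a$, including $a$. An \emph{ideal} is a non-empty downward closed set, and it is \emph{principal} if it has the form $\dn a$. An ideal $U$ is \emph{closed} if $U\cap\dn a$ is principal for every element $a$.

\begin{definition}
A \emph{pattern} consists of a finite meet-semilattice $\cA$ of \emph{atoms} with least atom $o$, non-empty finite sets $\Omega_a$ for $a\in\cA$, ideals $A_1,\dots,A_q$ covering $\cA$, and costs $\psi_i\colon\prod_{a\in A_i}\Omega_a\to\Q_{\ge0}\cup\{\infty\}$.

An atom $c$ is \emph{irreducible} if it has a unique lower cover $c_*$. The pattern is \emph{ranked} if there is a real function $\pi$ on the irreducible atoms such that, within any lattice $\dn a$, for irreducible $u,c$ and arbitrary $w$,
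\begin{equation}\label{eq:rank}
u\not\le c,\quad u\le c\vee w,\quad u\not\le c_*\vee w\quad\Longrightarrow\quad\pi(c)<\pi(u).
\end{equation}
\end{definition}

\begin{definition}
A \emph{complex} $Y$ over a pattern consists of the following data.
\begin{itemize}
\item A finite meet-semilattice of atoms, and a \emph{type} map $\tau$ to $\cA$ that sends each $\dn a$ isomorphically onto $\dn\tau(a)$.
\item A finite family of ideals, called \emph{cells}, that covers the atoms. Each cell has a label $i$, and $\tau$ maps it injectively into $A_i$.
\item A division of the cells into \emph{real} and \emph{auxiliary} ones. A real cell with label $i$ is mapped onto $A_i$.
\end{itemize}
\end{definition}

We write $\Omega_a$ for $\Omega_{\tau(a)}$. A \emph{colouring} gives each atom $a$ a value in $\Omega_a$. Each real cell with label $i$ contributes the corresponding value of $\psi_i$ to its cost, and $\Opt(Y)$ is the least cost. The pattern is itself a complex, with the real cells $A_1,\dots,A_q$.

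Two distinct atoms are \emph{adjacent} if they lie in a common cell. Chordless cycles have at least four atoms. A complex is \emph{$N$-tree-like} if any two members of its family of cells meet in a principal ideal, every clique lies in a cell, and there is no chordless cycle with at most $N$ atoms.

\begin{theorem}\label{thm:complex}
Let $\cA$ be a ranked pattern, $0<s<\Opt(\cA)$, $\varepsilon>0$ and $N\ge3$. There is an $N$-tree-like complex $Y$ such that, for some $m>0$,
\begin{equation}\label{eq:sound}
\Opt(Y)>ms\quad\text{and each label has fewer than $(1+\varepsilon)m$ real cells.}
\end{equation}
\end{theorem}

Fix $s$, $\varepsilon$ and $N$, and call a complex \emph{sound} if it satisfies (\ref{eq:sound}) for some $m>0$. The pattern is sound, with $m=1$. We shall make it tree-like by repeating one operation that preserves soundness.

\subsection{Gluing}

Let $G$ be a group generated by $E$, and let $G_\alpha$ be the subgroup generated by $\alpha\subseteq E$. A \emph{coset cycle} of length $n\ge2$ is a sequence $(g_i,\alpha_i)_{i\in\mathbb{Z}_n}$ such that, for all $i$,
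\[
g_{i+1}\in g_iG_{\alpha_i}\qquad\text{and}\qquad g_iG_{\alpha_{i-1}\cap\alpha_i}\cap g_{i+1}G_{\alpha_i\cap\alpha_{i+1}}=\emptyset.
\]

\begin{theorem}[Otto~\cite{Otto}]\label{thm:otto}
For every finite set $E$ and every $N$, there is a finite group, generated by the elements of $E$ as distinct involutions, that has no coset cycle of length at most $N$.
\end{theorem}

In such a group, the case $n=2$ gives $G_\alpha\cap G_\beta=G_{\alpha\cap\beta}$. For the cosets $C_i=g_iG_{\alpha_i}$, the second condition above therefore reads $C_{i-1}\cap C_i\cap C_{i+1}=\emptyset$. So the intersection graph of any family of cosets $gG_\alpha$ has no chordless cycle of length at most $N$. The case $n=3$ shows that three pairwise intersecting cosets have a common element. Non-empty intersections of cosets are cosets, so by induction this \emph{Helly property} holds for any finite number of them.

Let $Y_1,Y_2$ be complexes whose atom sets meet in a common ideal $V_0$, on which their orders and types agree. Take a non-empty finite set $E$, a map $z\colon E\to V_0$, a group $G$ from Theorem~\ref{thm:otto}, and a map $j\colon G\to\{1,2\}$. Put $\alpha(a)=\{e\in E\mid a\le z(e)\}$, which is empty for $a\notin V_0$.

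The \emph{gluing} is the union, over $g\in G$, of a copy of $Y_{j(g)}$ in which the atom $a$ is named $(a,gG_{\alpha(a)})$. Atoms with the same name are identified. The order, the types and the cells are those of the copies. If $a\le b$ then $\alpha(b)\subseteq\alpha(a)$, so two copies that share an atom share everything below it.

\begin{lemma}\label{lem:glue}
The gluing is a complex with the following properties.
\begin{enumerate}[(a)]
\item Two different copies meet in a principal ideal.
\item A subset of a copy that lies in a cell also lies in a cell of that copy.
\item A closed ideal of a copy is closed in the gluing.
\item Every clique, and every chordless cycle with at most $N$ atoms, lies in one copy.
\item If $Y_1$ and $Y_2$ are $N$-tree-like, then so is the gluing.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\ne h$, let $\alpha\ne\emptyset$ be the least set with $g^{-1}h\in G_\alpha$. The copies $g$ and $h$ share $a$ precisely when $\alpha\subseteq\alpha(a)$, that is, when $a\le v:=\bigwedge_{e\in\alpha}z(e)$. This gives (a). Atoms $a$ and $b$ from these two copies have the meet $(a\wedge v)\wedge(b\wedge v)$, so the gluing is a complex. Part (b) holds since $\dn v$ lies in a cell of each of the two copies. For (c), if $U$ lies in the copy $g$ and $b$ in the copy $h$, then $U\cap\dn b=U\cap\dn(b\wedge v)$.

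For (d), the copies containing a given atom form a coset, and the cosets of adjacent atoms intersect. So the Helly property handles cliques. Given a chordless cycle with at most $N$ atoms, join two of its atoms when their cosets intersect. The resulting graph is chordal. If it is complete, the Helly property applies again. Otherwise it is separated by the intersection of two of its maximal cliques. These lie in different copies, so by (a) the separator is a clique of the gluing. But a clique cannot separate a chordless cycle.

For (e), the conditions on cliques and cycles follow from (b) and (d). The cells of an $N$-tree-like complex are closed, because each $\dn a$ lies in a cell. Thus cells $F,F'$ of different copies meet in the principal ideal $(F\cap\dn v)\cap(F'\cap\dn v)$.
\end{proof}

A \emph{splitting} of $Y$ is a pair of complexes $Y_1,Y_2$ whose atom sets are ideals of $Y$, whose cells are contained in cells of $Y$ with the same labels, and whose real cells partition the real cells of $Y$. Any partition of the cells into two classes gives a splitting, where an empty class is replaced by the auxiliary cell $\{o\}$.

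\begin{lemma}\label{lem:move}
Every splitting of a sound complex has a sound gluing.
\end{lemma}

\begin{proof}
Let $Y$ satisfy (\ref{eq:sound}), and choose a real $b$ with $ms<b\le\Opt(Y)$. For a colouring $\chi$ of $V_0$, let $h_j(\chi)$ be the least cost of an extension to $Y_j$, truncated at $b$. Then $h_1(\chi)+h_2(\chi)\ge b$.

Take $E=V_0\times\{1,\dots,d\}$ and let $z$ be the first projection. Choose the values $j(g)$ independently and uniformly. The atoms $(a,gG_{\alpha(a)})$ with $a\in V_0$ do not depend on $j$. There are at most $|V_0||G|/d$ of them, since $|G_{\alpha(a)}|\ge d$.

Fix a colouring of these atoms, with restriction $\chi_g$ to the copy $g$. Every extension costs at least $\sum_gh_{j(g)}(\chi_g)$. This is a sum of independent variables in $[0,b]$, with mean at least $b|G|/2$. By Hoeffding's inequality, it exceeds $ms|G|/2$ except with probability at most $e^{-\kappa|G|}$, where $\kappa>0$ does not depend on $d$. A similar bound applies to the event that some label gets at least $(1+\varepsilon)m|G|/2$ real cells. There are $e^{O(|G|/d)}$ colourings to consider, and $|G|\ge d$. So for large $d$, some choice of $j$ gives (\ref{eq:sound}) with $m|G|/2$ in place of $m$.
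\end{proof}

Passing from a sound complex to such a gluing is a \emph{move}. After any sequence of moves, there is a projection back to the initial complex. It is an isomorphism on principal ideals and maps cells into cells. Atoms and copies of cells are said to lie \emph{over} their originals.

\subsection{Extreme Atoms}

An atom $u$ of a closed ideal $U$ is \emph{extreme} if $U\setminus\up u$ is a closed ideal.

\begin{lemma}\label{lem:extreme}
Let $U$ and $F$ be closed ideals of a complex over a ranked pattern. If $F$ contains all extreme atoms of $U$, then $U\subseteq F$.
\end{lemma}

\begin{proof}
Transfer $\pi$ to the complex through $\tau$, and suppose that $U\not\subseteq F$. Each atom $a$ is the join in $\dn a$ of irreducible atoms, so $U\setminus F$ contains an irreducible atom. Choose such an atom $u$ with $\pi(u)$ least. We show that $u$ is extreme.

If not, then for some $b\in U$ the ideal $\dn b\setminus\up u$ is not principal. So in $\dn b$ we have $u\le\bigvee C$ for an antichain $C$ of irreducible atoms, none of them above $u$. Choose $C$ so that the ideal it generates is minimal. Let $c\in C$ and $w=\bigvee(C\setminus\{c\})$. By minimality, $u\not\le c_*\vee w$. Then $\pi(c)<\pi(u)$ by (\ref{eq:rank}), and so $c\in F$. Since $F\cap\dn b$ is principal and contains $C$, it contains $u$, a contradiction.
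\end{proof}

\subsection{Proof of Theorem~\ref{thm:complex}}

We start from the pattern and make moves in three steps.

\paragraph{Step 1: closed cells.}
For $i=1,\dots,q$ in turn, make a move in which $Y_1$ consists of the cells with label $i$ and $Y_2$ of the others. Let $F$ be a real cell and $a$ an atom of $Y_1$. Then $F$ has an atom $a'$ of the same type as $a$. Since $\tau$ is injective on $F$, we have $F\cap\dn a=\dn(a\wedge a')$. So $F$ is closed in $Y_1$.

In any move, the trace of a closed ideal on $Y_j$ is closed in $Y_j$, and its copies are closed by Lemma~\ref{lem:glue}(c). Define a \emph{frame} to be a closed ideal that $\tau$ maps injectively into some $A_i$. After Step~1, and after any further moves, every real cell is closed and every cell lies in a frame.

\paragraph{Step 2: cliques.}
A \emph{hole} is a minimal set of atoms lying in no cell, provided that it has at least three atoms. Holes are cliques, and every clique lying in no cell contains a hole. Let $n$ be the largest size of a hole in the current complex $Y_0$. We show how to decrease $n$.

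Treat the holes $H_0$ of $Y_0$ of size $n$ one after another. Let $H_1,H_2$ be two different subsets of $H_0$ of size $n-1$. Split the current complex $Y$ as follows. The cells of $Y_j$ are the ideals that are contained in a cell of $Y$ and whose projection to $Y_0$ does not contain $H_j$, with inherited labels. Since $H_1\cup H_2=H_0$, each cell of $Y$ qualifies for at least one $j$. We keep each real cell real in exactly one $Y_j$, and let all other cells be auxiliary. Now make a move.

By Lemma~\ref{lem:glue}(b) and (d), each hole of the result is a copy of a hole $H$ of some $Y_j$. If $H$ lies in a cell of $Y$, then the projection of the ideal generated by $H$ contains $H_j$. At most $n-1$ atoms of $H$ are needed for this, so $|H|<n$ by minimality. Otherwise $H$ is a hole of $Y$. In that case it does not project onto $H_0$, because its subset over $H_j$ would lie in a cell of $Y_j$.

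Thus every hole of size at least $n$ is a copy of an untreated hole of $Y_0$, and in the end there are none. Repeating the procedure for smaller $n$, we reach a complex without holes. In it, every clique lies in a frame. From now on, $Y_0$ denotes this complex.

\paragraph{Step 3: cycles.}
A \emph{region} is a pair $R=(U,\mathcal{F})$, where $U$ is a closed ideal of $Y_0$ and $\mathcal{F}$ is a set of real cells contained in $U$. The \emph{$R$-part} of a later complex consists of its atoms over $U$ and its cells over $\mathcal{F}$. It is \emph{good} if it extends to an $N$-tree-like complex. This means that its atoms form an ideal of that complex, with the same order and types, and its cells form a subfamily of the cells, with the same labels.

\medskip\noindent\textbf{Claim.} \emph{If the $R$-parts of $Y_1$ and $Y_2$ are good, then so is the $R$-part of their gluing.}

\medskip
Let $Z_1,Z_2$ be the two extensions, renamed so that they meet exactly in the atoms of $V_0$ over $U$. As $U$ is closed, each $z(e)$ has a greatest atom $z'(e)$ below it that lies over $U$. Glue $Z_1$ and $Z_2$ using $z'$ and the same $E$, $G$ and $j$. For atoms $a$ over $U$, the set $\alpha(a)$ is unchanged. So the result extends the $R$-part in question, and it is $N$-tree-like by Lemma~\ref{lem:glue}(e). This proves the claim.

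All remaining moves come from partitions of the cells. By the claim, a good part stays good under such moves. In $Y_0$, the $(F,\{F\})$-part is good for every real cell $F$, and the $(U,\emptyset)$-part is good whenever $U$ lies in a frame. In both cases a complex with one cell serves as the extension.

Now treat the other closed ideals $U$ of $Y_0$ in order of increasing size. Since $U$ lies in no frame, Lemma~\ref{lem:extreme} and Step~2 show that it has two distinct non-adjacent extreme atoms $u$ and $v$. Let $Y_1$ consist of the current cells with no atom over $u$, and $Y_2$ of the others, which have no atom over $v$. The $(U,\emptyset)$-parts of $Y_1$ and $Y_2$ lie over the smaller closed ideals $U\setminus\up u$ and $U\setminus\up v$, so they are good. After one move, the $(U,\emptyset)$-part is good.

Finally, let $U$ be the set of all atoms of $Y_0$, let $F_1,\dots,F_n$ be its real cells, and put $R_t=(U,\{F_1,\dots,F_t\})$. The $R_0$-part is now good. For $t=1,\dots,n$, let $Y_1$ consist of the cells over $F_t$ and $Y_2$ of the others. Their $R_t$-parts are contained in the $(F_t,\{F_t\})$-part and the $R_{t-1}$-part, respectively. So one move makes the $R_t$-part good.

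In the end, all atoms and real cells of a sound complex lie in an $N$-tree-like complex. We declare its other cells auxiliary, which makes it sound. \qed

\section{From LP Solutions to Patterns}\label{sec:pattern}

In Sections~\ref{sec:pattern}--\ref{sec:repair}, we assume that $\pol(\Gamma)$ satisfies the idempotent BWC.

\subsection{Common Quotients}\label{sec:quot}

Suppose that we have a finite family of algebras $\Omega_x$, and a subalgebra $\Omega_X\subseteq\prod_{x\in X}\Omega_x$ for each non-empty set $X$ of at most three indices. Assume that $\Omega_{\{x\}}=\Omega_x$ and that $\Omega_X$ projects onto $\Omega_Y$ for $Y\subseteq X$.

Consider the pairs $(x,\theta)$, where $\theta$ is a congruence of $\Omega_x$. Call $(x,\theta)$ and $(y,\theta')$ \emph{equivalent} if the maps from $\Omega_{\{x,y\}}$ onto $\Omega_x/\theta$ and $\Omega_y/\theta'$ have the same kernel. This determines an isomorphism between the two quotients. Passing to $\Omega_{\{x,y,z\}}$ shows that equivalence is transitive and that the isomorphisms compose. So each class $a=[x,\theta]$ has a well-defined algebra $\Omega_a$.

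Put $[x,\theta']\le[x,\theta]$ when $\theta'\supseteq\theta$. Different congruences of one $\Omega_x$ are inequivalent, and the isomorphisms above match further quotients of equivalent pairs. Hence $\le$ is a partial order, and $\dn a$ is the congruence lattice of $\Omega_a$ turned upside down. Given $a=[x,\theta]$ and $b=[y,\theta']$, take the join of their kernels on $\Omega_{\{x,y\}}$. It defines a common lower bound of $a$ and $b$, and the kernel of every common lower bound contains it. So the classes form a meet-semilattice.

\subsection{The Pattern of a Solution}\label{sec:solution}

Let $\lambda$ be an SA$(2,3)$ solution to $I$ of value less than $c$. For $f\in\pol(\Gamma)$, applying $f$ to independent samples from each distribution gives another solution (cf.~\cite[Lemma~4.1]{TZ}). Mixing it into $\lambda$ with a small weight keeps the value below $c$. After finitely many such steps, all supports are subalgebras.

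Apply Section~\ref{sec:quot} to the supports of the $\lambda_X$, and let $\cA$ be the resulting semilattice. Let $A_i$ consist of the classes $[x,\theta]$ with $x\in X_i$. Each assignment $t$ in the support of $\lambda_i$ induces a colouring of $A_i$, from which $t$ can be recovered. Let $\psi_i$ equal $\phi_i(t(\mathbf{x}_i))$ on this colouring, and $\infty$ on colourings that do not arise in this way. A colouring of $\cA$ of finite cost gives an assignment to $I$ of the same cost, so $\Opt(\cA)\ge\Opt(I)$.

Let $\mu_i$ be the distribution on colourings of $A_i$ induced by $\lambda_i$. By construction, it has the following properties.
\begin{itemize}
\item[(P1)] Its support is a subalgebra. The value of $a\in A_i$ determines the values on $\dn a$. The marginal on $\dn a$ does not depend on $i$, and it gives positive probability to every value of $a$.
\item[(P2)] If a function of the value of $a$ equals a function of the value of $b$ on the support of $\mu_i$, then it is a function of the value of $a\wedge b$.
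\end{itemize}

\begin{lemma}\label{lem:ranked}
The pattern $\cA$ is ranked.
\end{lemma}

\begin{proof}
Fix a distribution with full support on the countable set $\pol(\Gamma)$. To choose a random unary polynomial of $\Omega_a$, draw an operation, and then draw all its arguments except the first independently from the distribution of $a$. For irreducible $a$, the algebra $\Omega_a$ has a least non-trivial congruence. Let $\pi(a)$ be the probability that the polynomial is constant on each of its classes. By (P1), we can compute $\pi(a)$ in $\Omega_b$ for any $b\ge a$.

Let $u,c,w\in\dn a$ satisfy the premises of (\ref{eq:rank}). Let $\theta,\theta^+,\zeta,\zeta^+,\gamma$ be the congruences of $\Omega_a$ corresponding to $u,u_*,c,c_*,w$. The premises give
\[
\theta\vee\zeta\supseteq\theta^+,\qquad\zeta\cap\gamma\subseteq\theta,\qquad\theta\vee(\zeta^+\cap\gamma)\supseteq\theta^+.
\]
A polynomial that maps $\zeta^+$ into $\zeta$ maps $\zeta^+\cap\gamma$ into $\theta$, and hence maps $\theta^+$ into $\theta$. So $\pi(c)\le\pi(u)$.

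Suppose that equality holds. Every polynomial has positive probability, so a polynomial maps $\zeta^+$ into $\zeta$ precisely when it maps $\theta^+$ into $\theta$. The first property depends on the parameters only modulo $\zeta$, and the second only modulo $\theta$. So both depend on them only modulo $\theta\vee\zeta$, which contains $\theta^+$.

Now apply (A3) to the congruence $\beta=\theta^+/\theta$ of $\Omega_u$. The polynomial $h(0,e(x))$ is constant on each class of $\beta$, and $h(1,e(x))$ is not. Their parameters are congruent modulo $\beta$, a contradiction.
\end{proof}

\section{Local Distributions}\label{sec:local}

Keep the pattern of Section~\ref{sec:solution}. Let $r=\max_i|A_i|$, and let $p_0$ be the least positive probability in the $\mu_i$. We write $\nu\approx_\eta\nu'$ if $e^{-\eta}\nu\le\nu'\le e^\eta\nu$ pointwise. In particular, the two supports are then equal.

Let $Z$ be an $N$-tree-like complex. A cell with label $i$ inherits a distribution from $\mu_i$. The map $\tau$ preserves meets within a cell, so (P1) and (P2) remain true. Every clique $C$ lies in a cell, and cells meet in principal ideals. By (P1), $C$ therefore has a well-defined distribution $\mu_C$.

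\begin{theorem}\label{thm:local}
For every $K\ge r$ there is $\delta>0$ such that the following holds for every $\eta\in(0,1]$ and all sufficiently large $N$. In every $N$-tree-like complex, there are distributions $\nu_S$ on the colourings of the non-empty sets $S$ of at most $K$ atoms, such that
\begin{enumerate}[(a)]
\item the support of $\nu_S$ is a subalgebra, on which $\nu_S\ge\delta$;
\item $\nu_S|_T\approx_\eta\nu_T$ for $T\subseteq S$; and
\item $\nu_F=\mu_F$ for every cell $F$.
\end{enumerate}
\end{theorem}

A set $W$ of at most $N$ atoms induces a chordal graph, so it has a tree decomposition whose bags are cliques. Sample the bags along the tree, each conditionally on its overlap with its parent. The resulting distribution $\mu_W$ does not depend on the decomposition, as it is the unique distribution of maximum entropy with the given clique marginals (see~\cite{Lauritzen}). Its support is a subalgebra, and its positive values are at least $p_0^{|W|}$.

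Suppose that $W_0\subseteq W$ contains every chordless path of $W$ whose ends it contains. Then the neighbourhood in $W_0$ of each component of $W\setminus W_0$ is a clique. So a decomposition of $W_0$ extends to one of $W$, and
\begin{equation}\label{eq:convex}
\mu_W|_{W_0}=\mu_{W_0}.
\end{equation}
We call $W_0$ \emph{$L$-convex in $W$} if the condition holds for paths with at most $L$ atoms. When no $W$ is mentioned, we mean the whole complex.

\subsection{Marking a Clique Tree}

Let $S\subseteq W$ with $|S|\le K$ and $|W|\le N$, and let $L\ge3$. Fix a tree decomposition of $W$ whose bags are its maximal cliques. The \emph{core} of a path $C_0,\dots,C_n$ in this tree is $B=C_0\cap C_n$. It lies in every bag of the path. The path is \emph{$L$-long} if there are indices $0=i_0<\dots<i_L=n$ with $C_{i_{t-1}}\cap C_{i_t}=B$ for all $t$.

Mark at most $K$ bags covering $S$, and mark the branching nodes of the subtree that they span. The marks divide this subtree into paths. We now work in rounds. If there are $n'$ marks at the start of a round, examine each path that has at least two edges and has not yet been accepted. Accept it if it is $(L+n')$-long.

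Otherwise, put $i_0=0$ and, as long as possible, let $i_t$ be the least index larger than $i_{t-1}$ with $C_{i_{t-1}}\cap C_{i_t}=B$. This stops after fewer than $L+n'$ steps. Mark the bags $C_{i_t-1}$ and $C_{i_t}$ for all $t\ge1$. Each resulting path is a single edge or has a core strictly larger than $B$.

Cores have fewer than $r$ atoms, so after $r$ rounds every path is a single edge or accepted. Let $W'$ be the union of the marked bags. Its size is at most some number $n(K,L)$ that depends only on $K$, $L$ and $r$.

\begin{lemma}\label{lem:hull}
The set $W'$ is $L$-convex in $W$. If $N\ge n(K,L)+L$, then every set of at most $K$ atoms lies in an $L$-convex set of at most $n(K,L)$ atoms.
\end{lemma}

\begin{proof}
Consider a chordless path with ends in $W'$ and a non-empty interior in $W\setminus W'$. The bags meeting its interior lie in one component of the unmarked nodes. This component borders on at most two marked bags, which contain the ends. As the ends are not adjacent, they lie in $C_0\setminus B$ and $C_n\setminus B$ for an accepted path $C_0,\dots,C_n$. The chordless path avoids $B$ and meets each of the $L+1$ bags $C_{i_t}$, which are disjoint outside $B$. So it has more than $L$ atoms.

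For the second statement, start from $S$ and add missing chordless paths with at most $L$ atoms, one at a time. Suppose that the size first exceeds $n(K,L)$ at the set $W$. Then $|W|\le N$. The set $W'$ contains $S$ and is $L$-convex in $W$, so $W'=W$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:decay}
For every $\eta>0$ there is $L$ such that the following holds. If $W$ is $3$-convex and $W'\subseteq W''\subseteq W$, then $\mu_{W''}|_{W'}\approx_\eta\mu_{W'}$.
\end{lemma}

\begin{proof}
Neighbouring bags $C,C'$ contain two non-adjacent atoms, so they lie in different cells $F,F'$. Every atom of $F\cap F'$ is a common neighbour of these two atoms. It therefore belongs to $W$, and by maximality to both $C$ and $C'$. So $C\cap C'=F\cap F'$ is a principal ideal.

The traces of the bags on $W''$ form a decomposition of $W''$. Thus $\mu_{W''}|_{W'}$ is obtained by joining, along the marked bags, the distributions of the pairs of end bags of our paths. If we make each such pair conditionally independent given its core, then we obtain $\mu_{W'}$. Indeed, no edge of the graph joins $C_0\setminus B$ to $C_n\setminus B$ on an accepted path, so the marked bags decompose $W'$. Paths with one edge are unaffected by this change.

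Take an accepted path $C_0,\dots,C_n$ with core $B$, and let $\xi_i$ be the colouring of $C_i\cap W''$. The $\xi_i$ form a Markov chain. Consider indices $i<i'$ with $C_i\cap C_{i'}=B$. We prove two facts about the pair $(\xi_i,\xi_{i'})$.

First, \emph{given any colouring of $B$, its support is a connected bipartite graph}. Suppose that a function of $\xi_i$ almost surely equals a function of $\xi_{i'}$. Let $\dn b_1,\dn b_2,\dots$ be the intersections of neighbouring bags between $C_i$ and $C_{i'}$. By the Markov property, the common value is a function of the colouring of $\dn b_t\cap W''$, for each $t$. We can view this as a function $f_t$ on $\Omega_{b_t}$. The functions $f_t$ and $f_{t+1}$ agree on the support of the bag between them. Applying (P2) bag by bag, we find that the common value is a function of $b_1\wedge b_2$, then of $b_1\wedge b_2\wedge b_3$, and so on. The last of these meets generates $B$, which proves the first fact.

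Second, \emph{its positive probabilities are bounded below in terms of $p_0$ alone}. Fix a value $x$ of $\xi_i$, and let $h_t(y)=\Pr[\xi_i=x\mid\xi_t=y]$ for $t\ge i$. Each value of $h_{t+1}$ is an average of values of $h_t$, in which all positive weights are at least $p_0$. The events $\{h_t(\xi_t)>0\}$ increase with $t$. If the event stays the same in one step, then the least positive value of $h_t$ does not decrease. Otherwise its probability grows by at least $p_0^2$, and the least positive value is multiplied by at least $p_0$. The latter happens at most $p_0^{-2}$ times, which proves the second fact.

By these facts and compactness, the maximal correlation of $\xi_i$ and $\xi_{i'}$, given the colouring of $B$, is at most some $\rho<1$ depending only on the pattern. Maximal correlation is the norm of conditional expectation on functions of mean zero, so it is submultiplicative along a Markov chain. For an $(L+n')$-long path, the ratio of the distribution of $(\xi_0,\xi_n)$ to its conditionally independent version therefore lies within $1\pm\rho^{L+n'}/p_0$.

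Fewer than $n'$ paths are accepted in the corresponding round. So the errors sum to at most $r\rho^Lp_0^{-1}\max_{n'}n'\rho^{n'}$, which tends to $0$ as $L$ grows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

Take $L$ from Lemma~\ref{lem:decay} for the error $\eta/6$, and put $n=n(K,L)$. We may assume that $n\ge2$. All sets below have bounded size by Lemma~\ref{lem:hull}, and we take $N$ large enough for all its applications.Given $S$, let $W_1\supseteq S$ be a $2n$-convex set. Apply the marking procedure to $S$ and $W_1$, and put $H_S=W_1'$ and $\nu_S=\mu_{H_S}|_S$. Then (c) holds, and the support of $\nu_S$ is a subalgebra.

Let $W\supseteq H_S$ be any $3$-convex set of at most $N$ atoms. Apply the marking procedure to $S$ and $W$, and put $W''=W'\cup H_S$. As $|W''|\le2n$, the set $W''\cap W_1$ contains every chordless path of $W''$ whose ends it contains. By (\ref{eq:convex}) and Lemma~\ref{lem:decay}, applied to both $W$ and $W_1$,
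\[
\mu_W|_S\approx_{\eta/6}\mu_{W'}|_S\approx_{\eta/6}\mu_{W''}|_S=\mu_{W''\cap W_1}|_S\approx_{\eta/6}\nu_S.
\]
Taking $W\supseteq H_S\cup H_T$ gives (b).

For (a), perform the same construction with $\eta=1$. This gives sets $H^1_S$ whose size is at most some $n_1$ independent of $\eta$. Taking $W\supseteq H_S\cup H^1_S$ gives $\nu_S\approx_1\mu_{H^1_S}|_S$. So we can put $\delta=p_0^{n_1}/e$. \qed

\section{Exact Consistency}\label{sec:repair}

We now correct the distributions $\nu_S$ within their supports. The following lemma shows that there is no linear obstruction to doing so.

\begin{lemma}\label{lem:linear}
Let $\mathcal{L}$ be a set of congruences of an algebra $\Omega$ that is closed under joins. For $\theta\in\mathcal{L}$, let $\nu_\theta$ be a signed measure on $\Omega/\theta$, and suppose that $\nu_\theta$ has image $\nu_{\theta'}$ whenever $\theta\subseteq\theta'$. Then some signed measure on $\Omega$ has image $\nu_\theta$ for all $\theta\in\mathcal{L}$.
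\end{lemma}

\begin{proof}
Let $V_\theta\subseteq\Q^\Omega$ be the space of functions that are constant on the classes of $\theta$. We show that some basis of $\Q^\Omega$ contains a basis of every $V_\theta$ with $\theta\in\mathcal{L}$. This suffices. Indeed, give each basis vector in $V_\theta$ its integral under $\nu_\theta$, and give the remaining ones the value $0$. Since $V_\theta\cap V_{\theta'}=V_{\theta\vee\theta'}$, this is a well-defined linear functional, and so a signed measure.

We use induction on $|\mathcal{L}|$, the case $|\mathcal{L}|\le1$ being trivial. Let $\alpha$ be minimal in $\mathcal{L}$, and let $\beta_1,\dots,\beta_n$ be the other members. They are closed under joins, so they have a suitable basis $\mathcal{B}$. The congruences $\theta_j=\alpha\vee\beta_j$ are among them. We claim that
\begin{equation}\label{eq:distr}
V_\alpha\cap\sum_jV_{\beta_j}=\sum_jV_{\theta_j}.
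\end{equation}
Given this, extend the part of $\mathcal{B}$ that spans the right-hand side to a basis of $V_\alpha$. The new vectors are independent modulo $\sum_jV_{\beta_j}$, which completes the induction.

One inclusion in (\ref{eq:distr}) is clear. Let $f$ belong to the left-hand side, and let $\nu$ be a rational signed measure that annihilates every $V_{\theta_j}$. We must show that $\langle f,\nu\rangle=0$. Take a prime $p>\max\{n,|D|\}$ and an operation $c$ as in (A2). Extend $c$ multilinearly to signed measures.

Suppose that $\nu_j$ annihilates $V_{\theta_j}$ for $j=1,\dots,n$, and that $\nu_{n+1},\dots,\nu_p$ are arbitrary. Then
\begin{equation}\label{eq:vanish}
\langle f,c(\nu_1,\dots,\nu_p)\rangle=0.
\end{equation}
To see this, note that each of $\nu_1,\dots,\nu_n$ is a linear combination of differences of two point masses, where for $\nu_j$ the two points are related by $\alpha$ or by $\beta_j$. We may assume that each is a single such difference. If some pair is related by $\alpha$, then $c(\nu_1,\dots,\nu_p)$ annihilates $V_\alpha$. Otherwise it annihilates every $V_{\beta_j}$. In both cases it annihilates $f$.

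Let $\{b^*\mid b\in\mathcal{B}\}$ be the dual basis. The point mass at $x$ is $\sum_bb(x)b^*$, and $c(x,\dots,x)=x$. Therefore
\[
\langle f,\nu\rangle=\sum_{b_1,\dots,b_p\in\mathcal{B}}\langle b_1\cdots b_p,\nu\rangle\,\langle f,c(b_1^*,\dots,b_p^*)\rangle,
\]
where $b_1\cdots b_p$ is the pointwise product. Consider a term with $b_1=\dots=b_p=b$. If $b$ lies in some $V_{\theta_j}$, then so does $b^p$, and the first factor vanishes. Otherwise $b^*$ annihilates every $V_{\theta_j}$, and the second factor vanishes by (\ref{eq:vanish}).

The other terms fall into groups of $p$ equal terms under cyclic shifts. Let $d$ be a common denominator of the entries of $f$, $\nu$ and the two bases. Then $\langle f,\nu\rangle\in p\,\mathbb{Z}[1/d]$. As $d$ does not depend on $p$, and $p$ is any large prime, $\langle f,\nu\rangle=0$.
\end{proof}

\begin{lemma}\label{lem:repair}
For every $K\ge r$ and $\eta'>0$, there is $N$ such that the following holds. In every $N$-tree-like complex, there are distributions $\nu^*_S$ for the non-empty sets $S$ of at most $K$ atoms, with $\nu^*_S|_T=\nu^*_T$ for $T\subseteq S$. For each cell $F$, the distribution $\nu^*_F$ has the same support as $\mu_F$, and $\|\nu^*_F-\mu_F\|_1\le\eta'$.
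\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:local} with $3K$ and a small $\eta$. Let $R_S$ be the support of $\nu_S$. Apply Section~\ref{sec:quot} to the algebras $R_S$ with $|S|\le K$, using the supports on unions of at most three such sets. This gives classes $a=[S,\theta]$ with algebras $\Omega_a$ of at most $|D|^K$ elements. Let $\nu_a$ be the image of $\nu_S$ on $\Omega_a$, for one chosen representative. By Theorem~\ref{thm:local}(b), the choice changes $\nu_a$ by $O(\eta)$. Here and below, the implied constants depend only on $K$ and $|D|$.

By induction on $|\Omega_a|$, we define signed measures $\nu^*_a=\nu_a+O(\eta)$ on $\Omega_a$ such that $\nu_a^*$ has image $\nu^*_b$ for all $b<a$. On the one-element algebra we take mass $1$. For any other $a$, consider for each $b<a$ the difference between $\nu^*_b$ and the image of $\nu_a$. These differences are $O(\eta)$, and they satisfy the hypothesis of Lemma~\ref{lem:linear} for the set of all non-trivial congruences of $\Omega_a$. So they are the images of one signed measure on $\Omega_a$.

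There are only finitely many families of partitions of a set of at most $|D|^K$ elements. Hence only finitely many linear systems arise, and this signed measure can be taken to be $O(\eta)$. We add it to $\nu_a$ to obtain $\nu^*_a$. The induction has at most $|D|^K$ stages, so the constants remain bounded.

Let $\nu^*_S$ be the measure for the class of $R_S$ itself. If $T\subseteq S$, then $R_T$ is equivalent to the quotient of $R_S$ by the kernel of the restriction map. So the $\nu^*_S$ are consistent. They have total mass $1$ and are within $O(\eta)$ of the $\nu_S$. Since $\delta$ does not depend on $\eta$, they are positive on $R_S$ when $\eta$ is small.
\end{proof}

\section{Gap Instances: Proof of Theorem~\ref{thm:transfer}}\label{sec:gap}

\paragraph{Part (i).}
Take the pattern of Section~\ref{sec:solution}. It satisfies $\Opt(\cA)>s$ and $\sum_i\mathbb{E}_{\mu_i}\psi_i<c$, and it is ranked by Lemma~\ref{lem:ranked}. Put $K=r\ell$. Choose $\eta'$ so that the sum of expectations stays below some $c'<c$ when each $\mu_i$ is changed by at most $\eta'$ within its support. Take $N\ge3$ from Lemma~\ref{lem:repair}, and a complex $Y$ with its number $m$ from Theorem~\ref{thm:complex}. It remains to express $Y$ over $\Gamma$.

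For each $a\in\cA$, fix a representative $(x_a,\theta_a)$. We encode a value of $a$ by any element $u_a\in\Omega_{x_a}\subseteq D$ of the corresponding class. Let $R_i$ consist of the tuples $(t,(u_a)_{a\in A_i})$ such that $t$ is in the support of $\lambda_i$ and each $u_a$ encodes the value of $a$ induced by $t$. This relation is a subalgebra, so it is definable as in (A1).

Remove the equalities from the definition by identifying variables. This never merges $u_a$ with $u_b$ for $a\ne b$. Indeed, given $t$, these coordinates vary independently in their classes. If they were always equal, then the values of $a$ and $b$ would determine each other, and $a=b$. Replacing each $\feas(\phi)$ by $\phi$, we obtain an instance $J_i$ of $\VCSP(\Gamma)$ whose satisfying assignments project onto $R_i$.

The instance $J$ has a variable $u_a$ for each atom $a$ of a real cell of $Y$. For each real cell $F$ with label $i$, it contains a copy of $J_i$ on the variables $u_a$, $a\in F$, and on further variables private to $F$. It also contains $M_0$ copies of the constraint $\phi_i$ on the $t$-coordinates of that copy. A satisfying assignment to $J$ encodes a colouring of $Y$, and all costs are non-negative. Hence
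\[
\Opt(J)\ge M_0\Opt(Y)>M_0ms.
\]

Now fix one encoding of each value of each $a\in\cA$. For every colouring in the support of $\mu_i$, fix a satisfying assignment to $J_i$ that uses these encodings. Let $\kappa$ bound the costs of these assignments. Each variable of $J$ is now a function of the colouring of one atom, or of one real cell.

Give a set of at most $\ell$ variables the distribution induced by $\nu^*_S$, where $S$ is the set of at most $K$ atoms on which they depend. Give each constraint that belongs to $F$ the distribution induced by $\nu^*_F$. By Lemma~\ref{lem:repair}, this is an SA$(\ell,\ell)$ solution. Its value is at most $(1+\varepsilon)m(M_0c'+q\kappa)$. For large $M_0$, this is at most $(1+\varepsilon)Mc$ with $M=M_0m$.

\paragraph{Part (ii).}
Let $\cA=V\cup\{o\}$, where the variables are pairwise incomparable. Put $\Omega_x=D$, $|\Omega_o|=1$ and $A_i=X_i\cup\{o\}$, and let $\psi_i$ be the $i$th constraint. This pattern is ranked, as the premises of (\ref{eq:rank}) never hold. Apply Theorem~\ref{thm:complex}. The real cells of the resulting complex form an instance $J$ of $\VCSP(\Gamma)$ with $\Opt(J)>ms$, in which any two scopes share at most one variable.

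Take an SA$(1,1)$ solution to $I$ of value less than $c$. Give each variable and each constraint of $J$ the distribution of its original. Give a pair of variables the marginal of the unique constraint containing it, if there is one, and the product distribution otherwise. This is an SA$(2,2)$ solution of value at most $(1+\varepsilon)mc$, so we take $M=m$. \qed

\section{Infinite Languages: Proof of Theorem~\ref{thm:exact}}\label{sec:infinite}

The difficulty is that the probability of a WNU operation could tend to zero along larger and larger finite subsets of $\Gamma$. The next lemma shows that it can be kept equal to $1$.

\begin{lemma}\label{lem:wnu}
Let $\Gamma$ be finite and $m\ge3$. If $\supp(\Gamma)$ satisfies the BWC, then some $m$-ary fractional polymorphism of $\Gamma$ is supported on WNU operations only.
\end{lemma}

\begin{proof}
Let $f$ be an $m$-ary operation, and let $f_1,\dots,f_{m!}$ be obtained by permuting its arguments in all ways. Let $\mathcal{H}$ be the set of compositions $g(f_1,\dots,f_{m!})$ with $g\in\supp(\Gamma)$. We first show that $\mathcal{H}$ contains a WNU operation.

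For $h\in\mathcal{H}$, put $h^{(i)}(x,y)=h(x,\dots,x,y,x,\dots,x)$, with $y$ in position $i$. The tuples $(h^{(1)},\dots,h^{(m)})$ form a relation $R$ on the finite set $P=D^{D\times D}$. Since $\supp(\Gamma)$ is a clone, $R$ is invariant under permutations of coordinates and under the pointwise action of $\supp(\Gamma)$. By Theorem~\ref{thm:known}, $\{R\}$ has valued relational width $(2,3)$.

Take $(m-1)|P|+1$ variables and impose $R$ on every $m$ of them. The uniform distribution on $R$ and its marginals form an SA$(2,3)$ solution, so the instance is satisfiable. Some $m$ variables receive the same value, and hence $R$ contains a constant tuple. The corresponding $h$ is a WNU operation.

By compactness, some $m$-ary fractional polymorphism $\omega$ maximises the total probability of WNU operations. By averaging, we may assume that $\omega$ is invariant under permutations of arguments. Suppose that $\omega(f)>0$ and $f$ is not a WNU operation. Then no $f_i$ is one either.

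Choose $g$ as above with $g(f_1,\dots,f_{m!})$ a WNU operation, and a fractional polymorphism $\sigma$ with $\sigma(g)>0$. Remove mass $\omega(f)/m!$ from $f_i$ for each $i$. Redistribute the total over the operations $g'(f_1,\dots,f_{m!})$ with $g'\sim\sigma$. The inequality for $\sigma$ shows that the result is a fractional polymorphism. It gives WNU operations a larger probability, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The implications (iv)\,$\Rightarrow$\,(iii) and (ii)\,$\Rightarrow$\,(i) are immediate. Each instance uses a finite $\Gamma_0\subseteq\Gamma$, and $\supp(\Gamma)\subseteq\supp(\Gamma_0)$. So (iii)\,$\Rightarrow$\,(ii) follows from Theorem~\ref{thm:known}.

Assume (i) and fix $m\ge3$. For each $\phi\in\Gamma$, the $m$-ary fractional polymorphisms of $\{\phi\}$ supported on WNU operations form a closed subset of a simplex. By Theorem~\ref{thm:known} and Lemma~\ref{lem:wnu}, any finitely many of these sets intersect. By compactness they all intersect, which is (iv).

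Now consider a low level. Adding a constant to a weighted relation affects neither the width nor the fractional polymorphisms, so we may assume that $\Gamma$ is non-negative. By Theorem~\ref{thm:main}(ii), valued relational width $(k,\ell)$ is then the same as valued relational width $(1,1)$.

The equivalence with SYM follows as above (cf.~\cite{KTZ}). If $g$ is symmetric, then so is $g(f_1,\dots,f_{m!})$. So for a finite language satisfying SYM, the last two paragraphs of the proof of Lemma~\ref{lem:wnu} give fractional polymorphisms supported on symmetric operations only. Theorem~\ref{thm:known} and compactness finish the proof.
\end{proof}

\section{Conclusions}

For general-valued languages with constants, the Sherali-Adams hierarchy offers at most two approximation ratios: that of the basic LP and that of the level $(2,3)$. For exact solvability, the same is true of all languages, and both classes have an algebraic description that needs no finiteness assumption.

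Two questions remain. Our gap instances are very large, so we have proved the collapse of integrality gaps for constant levels only. We do not know how fast the level may grow with the size of the instance. Also, Theorem~\ref{thm:main}(i) and its proof leave out exactly the languages whose polymorphisms satisfy the BWC but not the idempotent BWC. By Proposition~\ref{prop:counter}, no single level suffices for all of them. We do not know whether, for each finite such language, the gap stabilises at a level that depends on the language.

\end{document}
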